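\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,array}

\newcommand{\OR}{\texttt{OR}}
\newcommand{\XOR}{\texttt{XOR}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Chaotic attractors in high-dimensional Glass networks:\\ a proof of robust chaos in a ring circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring of $n$ units, each made of four logic gates, has been proposed as a True Random Number Generator on the grounds that its noise-free dynamics is chaotic. The model is a Glass network of dimension $4n$. So far, the evidence for chaos has consisted of estimated Lyapunov exponents and, for $n=5$, a computer-aided analysis of a bifurcation at which a stable periodic orbit disappears. Here we prove that the circuit has a chaotic attractor for every odd $n\ge5$. The units are identical, the decay rates are equal, one gain is large, and the same parameter values serve for all $n$. There is a trapping region that contains a horseshoe and no stable periodic orbit, and in which almost every trajectory has a positive Lyapunov exponent. The order in which two gates switch yields a bit stream whose min-entropy can be made arbitrarily close to one bit per symbol. These properties survive small independent changes of all gains, thresholds and decay rates. The proof reduces a Poincar\'e map to a perturbed tent map and needs no computer.
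\end{abstract}

\maketitle

\begin{quotation}
The disappearance of a stable oscillation does not show that a system is chaotic, because trajectories may settle on another one. For a random number generator, one wants to know that a whole region of initial states never settles. We establish this for a circuit of standard logic gates, in dimension $20$ and in all the higher dimensions that its design allows. The proof also locates the source of the chaos: a race between the two inputs of an exclusive-or gate, which folds and then stretches the delay between two travelling fronts.
\end{quotation}

\section{Introduction}

Glass networks are piecewise-linear differential equations whose variables interact through step functions~\cite{GK73,GP78}. They describe gene networks, neural networks and unclocked logic circuits. When the decay rates are equal, the existence and stability of a given periodic orbit reduce to linear algebra~\cite{E00}. Chaos is harder to establish, since it requires control of infinitely many switching sequences at once.

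The rigorous examples known to us are small. In dimension $4$ there are chaotic invariant sets that were not shown to attract~\cite{MLG96,E19}, and there is an attractor on which the dynamics is provably aperiodic~\cite{E01}. Horseshoes have been obtained in dimension $3$ with unequal decay rates~\cite{LY06}, and in a purpose-built $3$-dimensional network with several thresholds per variable~\cite{EFF12}. For the entropy of a general network, the available estimates are upper bounds~\cite{F06,WE24}.

We study the ring circuit proposed as a True Random Number Generator (TRNG) by Farcot, Best, Edwards, Belgacem, Xu and Gill~\cite{F19}, who found positive Lyapunov exponents numerically. The closest work to ours is that of Belgacem, Edwards and Farcot~\cite{BEF24}. For five identical units with equal decay rates, they followed stable periodic orbits of the $20$-dimensional model up to a bifurcation at which a stable and an unstable orbit annihilate. As they point out, this excludes periodic orbits only locally, and it does not prove that the subsequent motion is chaotic or even aperiodic.

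We prove that the same four-parameter family of circuits has a chaotic attractor, for five units and for every larger odd number of units (Theorem~\ref{thm:main}). Stable periodic orbits are excluded from an entire trapping region, almost every trajectory there has a positive Lyapunov exponent, and the entropy of the switching sequence has an explicit lower bound. The result holds, for instance, with gains
\[
\kappa_1=0.75,\qquad \kappa_2=9.78,\qquad \kappa_4=10,\qquad \kappa_3\ \text{sufficiently large},
\]
and on an open neighbourhood of each such point in the space of all circuit parameters. These gains are not the ones explored numerically in Ref.~\onlinecite{BEF24}, and we make no claim about that parameter interval.

Three of our tools have precedents. Solving a limit in which a parameter is infinite, and then perturbing it, is the strategy of Edwards, Farcot and Foxall~\cite{EFF12}. Maps of switching times were used to explain chaos in Boolean delay models by Cavalcante {\em et al.}~\cite{CGSZ10}. Combining a trapping region with an expanding cone is a standard method for piecewise-smooth maps~\cite{M80,GS19,GhS24}. What is new is the train of fronts on which these tools can be made to work, and its exact reduction to a tent map.

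Section~\ref{sec:circuit} presents the circuit. Sections~\ref{sec:glass} and~\ref{sec:tent} give what we need about Glass networks and perturbed tent maps. In Section~\ref{sec:limit} we solve the limiting model $\kappa_3=\infty$, and in Section~\ref{sec:full} we deduce the theorem for the full model. Section~\ref{sec:discussion} discusses its scope.

\section{The ring circuit}\label{sec:circuit}

Unit $i$ consists of an \XOR\ gate $x_i$, two inverters $y_i$ and $z_i$, and an \OR\ gate $u_i$. Indices are taken modulo $n$, where $n\ge5$ is odd. The equations are~\cite{F19,BEF24}
\begin{equation}\label{eq:4n}
\begin{aligned}
\dot x_i&=\kappa_{x_i}\left(s^+(z_{i-1})s^-(u_i)+s^-(z_{i-1})s^+(u_i)\right)-\gamma_{x_i}x_i,\\
\dot y_i&=\kappa_{y_i}s^-(x_i)-\gamma_{y_i}y_i,\\
\dot z_i&=\kappa_{z_i}s^-(y_i)-\gamma_{z_i}z_i,\\
\dot u_i&=\kappa_{u_i}\left(1-s^-(z_i)s^-(z_{i+1})\right)-\gamma_{u_i}u_i.
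\end{aligned}
\end{equation}
Here $s^+$ is $1$ above the threshold of its argument and $0$ below it, and $s^-=1-s^+$. We consider the equations on all of $\R^{4n}$. Counting thresholds, there are $12n$ parameters.

The {\em symmetric circuit} is the case treated in Ref.~\onlinecite{BEF24}. All decay rates are $1$, all thresholds are $\frac12$, and the gains of $x_i,y_i,z_i,u_i$ are $\kappa_1,\kappa_2,\kappa_3,\kappa_4>\frac12$ in every unit. We work with this case until the end of Section~\ref{sec:full}. Put
\begin{equation}\label{eq:params}
\Lambda=2\kappa_1,\quad \beta=2\kappa_2,\quad \zeta=\frac1{2\kappa_3},\quad D=2\kappa_4,\quad
\alpha=\frac{\Lambda}{\Lambda-1},\quad A=\alpha\beta .
\end{equation}
We always assume $\sqrt2<\Lambda<2$. Then $\alpha>2$, and we will often use $\Lambda(\alpha-1)=\alpha$.

Replace the variables by $x_i/\kappa_1$, $1-y_i/\kappa_2$, $z_i/\kappa_3$ and $u_i/\kappa_4$, keeping their names. The reversal of $y_i$ turns both inverters into followers. Every variable $g$ now satisfies
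\begin{equation}\label{eq:gate}
\dot g=I_g-g,
\end{equation}
with an {\em input} $I_g\in\{0,1\}$ given in Table~\ref{tab:gates}. A capital letter denotes the {\em output} of a gate, which is $1$ (high) above the threshold and $0$ (low) below it. A gate {\em rises} or {\em falls} when its output changes.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
gate & input & threshold $\theta$ & $1/\theta$ & $1/(1-\theta)$\\ \hline
$x_i$ & $Z_{i-1}\oplus U_i$ & $1/\Lambda$ & $\Lambda$ & $\alpha$\\
$y_i$ & $X_i$ & $1-1/\beta$ & $\beta/(\beta-1)$ & $\beta$\\
$z_i$ & $Y_i$ & $\zeta$ & $1/\zeta$ & $1/(1-\zeta)$\\
$u_i$ & $Z_i\vee Z_{i+1}$ & $1/D$ & $D$ & $D/(D-1)$\\ \hline
\end{tabular}
\caption{The normalized gates of the symmetric circuit.}\label{tab:gates}
\end{table}

\section{Background on Glass networks}\label{sec:glass}

A {\em box} is a region in which all outputs are constant. The usual analysis composes fractional linear maps along a sequence of boxes~\cite{E00}. We use the same linear structure gate by gate, so that the order of unrelated switchings never has to be determined.

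Switching times will be measured on the {\em clock} $\tau=\tau_0e^{t}$. Define the {\em memory} of a gate to be $m=\tau g$ when $I_g=0$, and $m=\tau(1-g)$ when $I_g=1$. Equation~\eqref{eq:gate} and the continuity of $g$ give two rules.
\begin{enumerate}
\item[\textsf{M1}.] The memory is constant while the input is constant. A change of input at clock time $a$ replaces $m$ by $a-m$.
\item[\textsf{M2}.] The output agrees with the input exactly when $\tau$ exceeds the {\em deadline}, which is $m/\theta$ if $I_g=0$ and $m/(1-\theta)$ if $I_g=1$.
\end{enumerate}
Thus a gate that disagrees with its input switches at its deadline, unless the input changes first. The rules are unchanged if all clock times and memories are multiplied by one positive constant. For a normalized gate with decay rate $\gamma$, they hold with $\tau^\gamma$ and $a^\gamma$ in place of $\tau$ and $a$.

Call a solution {\em regular} if, whenever a variable is at its threshold, none of the variables that feed it is at its threshold. Near such an instant, each switching variable obeys a fixed linear equation and crosses transversally. The other variables are then found by integrating known inputs. It follows that regular solutions are unique in both directions of time. Over bounded time intervals, nearby solutions are also regular and depend continuously on initial data and parameters.

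To determine a trajectory, it is therefore enough to exhibit switching times that obey \textsf{M1} and \textsf{M2} at every gate and give a regular solution. The two variables feeding an \XOR\ gate are allowed to switch together.

\section{Background on perturbed tent maps}\label{sec:tent}

The one-dimensional map that will appear in the circuit is
\begin{equation}\label{eq:tent}
f(\xi)=\Lambda|\xi|-(\Lambda-1),\qquad \xi\in J=[-\Lambda/2,\Lambda/2].
\end{equation}
Since $1<\Lambda<2$, it sends $J$ into its interior. Its branches are $f_\sigma(\xi)=\sigma\Lambda\xi-(\Lambda-1)$, for $\sigma=\pm$.

Let $E$ be a compact rectangle of any dimension, and write points of $N=J\times E$ as $(\xi,\eta)$. We use maximum norms and their operator norms. Consider a continuous map $\Phi:N\to N$ with four pieces, defined by functions $\ell,\ell_+,\ell_-$:
\[
N_\sigma=\{P\in N:\sigma\ell(P)\ge0\},\qquad
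N_{\sigma\sigma'}=\{P\in N_\sigma:\sigma'\ell_\sigma(P)\ge0\}.
\]
Assume that $\ell$, $\ell_\sigma$ and $\Phi|_{N_{\sigma\sigma'}}$ have $C^1$ extensions to neighbourhoods of $N$, $N_\sigma$ and $N_{\sigma\sigma'}$, respectively. We call $\Phi=(\Phi^\xi,\Phi^\eta)$ an {\em $(\varepsilon,G)$-tent} if, on these sets,
\begin{enumerate}
\item[\textsf{T1}.] $\ell$, $\ell_\sigma$ and $\Phi^\xi$ are within $\varepsilon$ of $\xi$, $f_\sigma(\xi)$ and $f_{\sigma'}(f_\sigma(\xi))$, respectively, in the $C^1$ norm;
\item[\textsf{T2}.] $\|\partial_\xi\Phi^\eta\|\le G$ and $\|\partial_\eta\Phi^\eta\|\le\varepsilon$.
\end{enumerate}
A visit to $N_{\sigma\sigma'}$ produces the two {\em symbols} $\sigma,\sigma'$. On a boundary between pieces, either choice is allowed.

\begin{prop}\label{prop:tent}
Let $\sqrt2<\lambda<\Lambda$ and $G\ge1$. There are disjoint compact intervals $J^+,J^-\subset J$ and a number $\varepsilon>0$, depending only on $\Lambda,\lambda,G$, with the following property. Let $(\Phi_k)_{k\in\mathbb Z}$ be any sequence of $(\varepsilon,G)$-tents on $N$, and put $\Phi^{(k)}=\Phi_{k-1}\circ\dots\circ\Phi_0$.
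\begin{enumerate}
\item[(a)] For almost every $P\in N$ and all $k\ge1$, the derivative $d\Phi^{(k)}(P)$ exists and has norm at least $\lambda^{2k}$.
\item[(b)] Every neighbourhood of every $P\in N$ contains a point $P'$ such that $\|\Phi^{(k)}(P)-\Phi^{(k)}(P')\|>\frac18$ for some $k$.
\item[(c)] For every sequence of signs $(\sigma_k)_{k\in\mathbb Z}$ there is exactly one orbit $P_{k+1}=\Phi_k(P_k)$ with $P_k\in J^{\sigma_k}\times E$ for all $k$.
\item[(d)] The points whose first $2k$ symbols form a prescribed word occupy at most a fraction $\lambda^{-2k}$ of the volume of $N$.
\end{enumerate}
\end{prop}

This is a version of the expanding cone argument~\cite{M80,GS19,GhS24}. We need constants that do not depend on the dimension, as well as the estimate (d), so a full proof is given in Appendix~A.

\section{Analysis of a limiting model of the ring circuit}\label{sec:limit}

\subsection{A train of three fronts}

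Let $B$ be the box in which
\begin{equation}\label{eq:box}
(Z_0,\dots,Z_{n-1})=(1,1,1,1,0,1,0,\dots,1,0),\qquad U_i=1,\qquad X_i=Y_i=1-Z_{i-1}.
\end{equation}
For $n=5$ the pattern is $11110$, and unit $5$ means unit $0$. In $B$, every gate agrees with its input except $z_3$, $z_2$ and $z_1$, which are waiting to fall. We think of these as the first, second and third fronts of a train. The {\em low $z$ gates} are $z_4,z_6,\dots,z_{n-1}$.

Take the section $\Sigma=B\cap\{z_3=2\zeta\}$, set the clock to $\tau=\frac12$ there, and write the memories as $m_g=\zeta M_g$. Then $M_{z_3}=1$, and the other $4n-1$ numbers $M_g$ are affine coordinates on $\Sigma$. The deadlines of the fronts are
\begin{equation}\label{eq:Tk}
T_k=M_{z_{4-k}}=D^{k-1}t_k,\qquad k=1,2,3.
\end{equation}
This defines $t_1=1$ and two scaled coordinates $t_2,t_3$. We call the remaining $M_g$ the {\em passive coordinates}.

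We will see that the train advances by two units in a burst of switchings, and then waits. A {\em tick} is the passage from $\Sigma$ to its copy rotated by two units. Suppose that the memories after the burst are $m'_g$. The tick ends when $z_5=2\zeta$, at $\tau=m'_{z_5}/(2\zeta)$. After resetting the clock and lowering all unit indices by $2$, the new coordinates are the ratios
\begin{equation}\label{eq:renorm}
m'_g/m'_{z_5}.
\end{equation}

The {\em limiting model} is obtained by putting $\zeta=0$ in the rules for one burst. All initial memories are then zero, $z_{4-k}$ falls at $T_k$, no other fall of a $z$ gate occurs, and a low $z$ gate rises as soon as its input does. Section~\ref{sec:full} justifies this limit.

\subsection{The response of one unit}

The \XOR\ gates that receive the second and third fronts will see three changes of input where one might be expected. The following lemma describes the result. Put $K=A\Lambda\beta/(\beta-1)$.

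\begin{lem}\label{lem:unit}
Let $x$ and $y$ be the first two gates of a unit, both with input $0$ and memory $0$. Suppose that the input of $x$ changes at times $0<p\le q<r<\beta p$. Put $v=p-q+r$, and suppose that one of the following cases holds:
\[
\begin{array}{lll}
\textsf{L}\ \text{(level)}: & q<\alpha p, & w=v;\\
\textsf{S}\ \text{(stretching)}:\quad & q>\alpha p\ \text{ and }\ \Lambda(q-p)<r,\qquad & w=v-(\Lambda-1)(q-\alpha p);\\
\textsf{F}\ \text{(forgetting)}: & \Lambda(q-p)>r, & w=p.
\end{array}
\]
Then $y$ switches once, rising at $Aw$. This is later than $r$ and later than every switching of $x$. If the input of $x$ changes once more, at a time $R>Aw$, then $x$ and $y$ fall in turn, and $y$ has been high for a clock interval of length
\begin{equation}\label{eq:length}
K\left(\frac{R-v}{A}-\frac w\Lambda\right).
\end{equation}
\end{lem}

\begin{proof}
After the three changes, the memory of $x$ is successively $p$, $q-p$ and $v$. Its deadlines are $\alpha p$, $\Lambda(q-p)$ and $\alpha v$. Note that $q>\alpha p$ is equivalent to $\Lambda(q-p)>q$.

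In case \textsf{L}, $x$ stays low until it rises at $\alpha v$. In case \textsf{S}, it rises at $\alpha p$, falls at $\Lambda(q-p)$ and rises at $\alpha v$. In case \textsf{F}, it rises at $\alpha p$ and stays high. Since $v\le r$, all these switchings precede $Ap$.

The gate $y$ cannot rise before $Ap$. By \textsf{M1}, its final memory is the alternating sum of the switching times of $x$. This sum is $\alpha w$ in each case; in case \textsf{S} it is
\[
\alpha p-\Lambda(q-p)+\alpha v=\alpha\left(v-(\Lambda-1)(q-\alpha p)\right).
\]
Hence $y$ rises at $Aw\ge Ap>r$.

After a further change at $R$, the gate $x$ falls at $\Lambda(R-v)$, and $y$ falls at $\frac{\beta}{\beta-1}\left(\Lambda(R-v)-\alpha w\right)$. Subtracting $Aw$ gives~\eqref{eq:length}.
\end{proof}

\subsection{The map for one tick}

Given $t_2$ and $t_3$, put $v_1=w_1=1$ and define recursively
\begin{equation}\label{eq:hk}
h_k=\frac{Aw_k-t_k}{D-1},\qquad k=1,2,3.
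\end{equation}
Here, for $k=1,2$, the numbers $v_{k+1},w_{k+1}$ are those of Lemma~\ref{lem:unit} when $(p,q,r)$ is the triple $t_k,h_k,t_{k+1}$ in increasing order. We impose the following open conditions.
\begin{enumerate}
\item[\textsf{C1}.] $t_k<Dt_{k+1}$ for $k=1,2$.
\item[\textsf{C2}.] For $k=1,2$, we have $t_k<h_k$ and $q<r<\beta p$, and one of the cases \textsf{L}, \textsf{S}, \textsf{F} holds.
\item[\textsf{C3}.] Either $h_3/t_3<1$, or $\alpha<h_3/t_3<1+A/\Lambda$.
\end{enumerate}

\begin{lem}\label{lem:tick}
Under \textsf{C1}--\textsf{C3}, a burst of the limiting model leads from $B$ to $B$ rotated by two units, and $m'_{z_5}=K$. The new front coordinates are
\begin{equation}\label{eq:tick}
t_k'=w_k-\frac1D\left(\frac{w_{k-1}}{\Lambda}+\frac{v_{k-1}}{A}\right),\qquad k=2,3.
\end{equation}
The new passive coordinates depend only on $(t_2,t_3)$, and vanish for the low $z$ gates. All new coordinates are affine once the cases and the orderings of the two triples are fixed.
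\end{lem}

\begin{proof}
Put $R_k=AD^{k-1}w_k$, $H_k=D^kt_k$ and $H_k'=D^kh_k$. We verify that the switchings of the $z$ gates are exactly these: $z_{4-k}$ falls at $T_k$ and $z_{5-k}$ rises at $R_k$, for $k=1,2,3$.

By \textsf{C1}, $T_1<T_2<T_3$. The inequality $t_k<h_k$ is equivalent both to $H_k<R_k$ and to $R_k<H_k'$. So \textsf{C2} and Lemma~\ref{lem:unit} give
\begin{equation}\label{eq:order}
T_k<H_k<R_k<H_k'<R_{k+1},\qquad T_{k+1}<R_{k+1},\qquad k=1,2.
\end{equation}

Consider the \OR\ gates first. For $k=1,2,3$, the input of $u_{4-k}$ is $0$ exactly on $(T_k,R_k)$. Its memory becomes $T_k$ and then $R_k-T_k$. Hence $u_{4-k}$ is low exactly on $(H_k,H_k')$ if $t_k<h_k$, and it does not switch if $h_k<t_k$. Every other \OR\ gate is fed by a $z$ gate that stays high.

Now consider the remaining gates, unit by unit.
\begin{itemize}
\item {\em Unit $5$.} The input of $x_5$ falls at $R_1=A$. Thus $x_5$ falls at $\Lambda A$ and $y_5$ falls at $K$, which leaves $z_5$ with memory $K$.
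\item {\em Unit $4$.} The input of $x_4$ rises at $T_1=1$. Thus $x_4$ rises at $\alpha$, and $y_4,z_4$ rise at $R_1$. The input falls at $R_2$, and the calculation of~\eqref{eq:length} applies with $v=w=1$.
\item {\em Unit $3$.} The input of $x_3$ changes at $H_1$, $H_1'$ and $T_2$. By Lemma~\ref{lem:unit}, scaled by $D$, the gates $y_3,z_3$ rise at $R_2$. The input falls at $R_3$.
\item {\em Unit $2$.} The input of $x_2$ changes at $H_2$, $H_2'$ and $T_3$, and at no other time. By Lemma~\ref{lem:unit}, scaled by $D^2$, the gates $y_2,z_2$ rise at $R_3$.
\item {\em Unit $1$.} In the first alternative of \textsf{C3}, the input of $x_1$ stays $0$. In the second, it is $1$ on $(H_3,H_3')$. Then $x_1$ rises at $\alpha H_3$ and falls at $\Lambda(H_3'-H_3)$, which precedes the deadline $AH_3$ of $y_1$. Either way $y_1$ stays low, so $z_1$ does not rise.
\end{itemize}
No input changes in any other unit. The gates $z_0$ and $z_5$ stay high throughout, so the description remains valid when $n=5$ and they coincide. The proposed switchings are therefore consistent, and the final box is $B$ rotated by two units.

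By \textsf{M1}, the final memories of $z_4$ and $z_3$ are the lengths of the intervals on which $y_4$ and $y_3$ were high. By~\eqref{eq:length}, they are
\[
K\left(Dw_2-\frac{v_1}{A}-\frac{w_1}{\Lambda}\right)
\quad\text{and}\quad
KD\left(Dw_3-\frac{v_2}{A}-\frac{w_2}{\Lambda}\right).
\]
Equations~\eqref{eq:Tk} and~\eqref{eq:renorm} now give~\eqref{eq:tick}. Every final memory is an alternating sum of the times listed above. The $z$ gates that end low have had no change of input, so their memories are still $0$.
\end{proof}

\subsection{Reduction to the tent map}

Put
\begin{equation}\label{eq:mu}
\rho=h_1=\frac{A-1}{D-1},\qquad
\delta=\frac1D\left(\frac1\Lambda+\frac1A\right),\qquad
\mu=\rho-\alpha-\delta .
\end{equation}
For fixed $D$, the number $\mu$ increases smoothly from $-\infty$ to $\infty$ as $A$ runs over $(0,\infty)$. We may therefore use $(D,\mu)$ as parameters in place of $(\kappa_4,\kappa_2)$. For $\mu>0$, define the coordinate $\xi$ by
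\[
t_2=1+\mu\xi .
\]

\begin{prop}\label{prop:limit}
For every sufficiently large $D$ there is a compact interval $Q$ such that the following holds for all sufficiently small $\mu>0$. Starting from any $(\xi,t_3)\in J\times Q$, the limiting model performs four ticks that satisfy \textsf{C1}--\textsf{C3}. The cases and orderings do not depend on the starting point, except for the order of $t_1$ and $t_2$ in the first and third ticks.

The coordinate $\xi$ becomes $f(\xi)$ after two ticks and $f^2(\xi)$ after four. After four ticks, $t_3$ lies in the interior of $Q$, and all coordinates are functions of the initial $\xi$ alone.
\end{prop}

\begin{proof}
At $\mu=0$ we have $A=1+(D-1)(\alpha+\delta)$. As $D\to\infty$, it follows that $\delta\to0$, $\beta\to\infty$ and
\begin{equation}\label{eq:asym}
\frac1{D-1}=\Lambda\delta+O(\delta^2),\qquad
\frac A{D-1}=\alpha+\delta+\frac1{D-1}.
\end{equation}
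All the $t_k$, $w_k$ and $h_k$ below stay bounded, and bounded away from $0$, in this limit. Thus \textsf{C1}, the inequalities $r<\beta p$ and the bound $h_3/t_3<1+A/\Lambda$ hold for large $D$. We check the other conditions.

{\em The second front.} By~\eqref{eq:tick}, $t_2'=w_2-\delta$, and $w_2$ is determined by the triple $1,\rho,t_2$. In the first tick, $\{p,q\}=\{1,1+\mu\xi\}$ and $r=\rho$. For small $\mu$ this is case \textsf{L}, so
\begin{equation}\label{eq:fold}
v_2=w_2=\rho-\mu|\xi|,\qquad t_2'=\alpha+\mu(1-|\xi|).
\end{equation}
In the second tick, $(p,q,r)=(1,t_2',\rho)$. We have $q>\alpha p$ because $|\xi|<1$. Also $\Lambda(q-p)\le\alpha+\Lambda\mu<\rho$ when $\mu<\delta$. This is case \textsf{S}, so $v_2=1+\rho-t_2'$ and
\begin{equation}\label{eq:stretch}
w_2=1+\rho-\alpha-\Lambda(t_2'-\alpha)=1+\delta+\mu f(\xi),\qquad t_2''=1+\mu f(\xi).
\end{equation}
Since $f(J)\subset J$, the third and fourth ticks repeat this calculation.

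{\em The third front.} We first follow it with $\mu=0$ in the formulas just obtained. Then $(t_2,v_2,w_2)$ is $(1,\alpha+\delta,\alpha+\delta)$ in odd ticks and $(\alpha,1+\delta,1+\delta)$ in even ticks. Write $b$ for the value of $h_2$ in odd ticks. Equations~\eqref{eq:hk}, \eqref{eq:tick} and~\eqref{eq:asym}, with $\alpha+\Lambda=\alpha\Lambda$, give
\[
\begin{array}{lll}
\text{odd ticks:} & h_2=b=\alpha^2+O(\delta),\qquad & t_3'=w_3-\alpha\delta+O(\delta^2);\\
\text{even ticks:}\quad & h_2=\alpha+\delta+O(\delta^2), & t_3'=w_3-\delta+O(\delta^2).
\end{array}
\]
If the first tick is in case \textsf{F} with $p=t_2$, then $w_3=t_2$, whatever the initial $t_3$. The next three ticks are then the last three rows of Table~\ref{tab:third}. They end at a value
\[
t^*=b-(2\alpha+3)\delta+O(\delta^2).
\]
We take this exact value as the initial $t_3$ in the first row.

\begin{table}[h]
\centering
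\begin{tabular}{|c|c|c|c|c|c|}
\hline
tick & $t_3$ & $(p,q,r)$ & case & $w_3$ & $h_3/t_3$\\ \hline
1 & $b-(2\alpha+3)\delta$ & $(1,t_3,b)$ & \textsf{F} & $1$ & $1/\alpha+O(\delta)$\\
2 & $1-\alpha\delta$ & $(t_3,\alpha,\alpha+\delta)$ & \textsf{F} & $t_3$ & $\alpha+\delta$\\
3 & $1-(\alpha+1)\delta$ & $(t_3,1,b)$ & \textsf{L} & $b-(\alpha+1)\delta$ & $\alpha^3+O(\delta)$\\
4 & $b-(2\alpha+1)\delta$ & $(\alpha,\alpha+\delta,t_3)$ & \textsf{L} & $t_3-\delta$ & $\alpha+(1-1/\alpha)\delta$\\ \hline
\end{tabular}
\caption{The third front at $\mu=0$. Terms of order $\delta^2$ are omitted.}\label{tab:third}
\end{table}

For small $\delta$, each triple is strictly ordered as shown, and $t_2<h_2$. The four cases are confirmed by
\[
\begin{array}{ll}
\text{tick 1:}\quad & \Lambda(q-p)=\alpha(\alpha+1)+O(\delta)>b,\\
\text{tick 2:} & \Lambda(q-p)=\alpha+\Lambda\alpha\delta+O(\delta^2)>r,\\
\text{ticks 3 and 4:}\quad & q/p=1+O(\delta)<\alpha .
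\end{array}
\]
The last column comes from the identity
\begin{equation}\label{eq:ratio}
\frac{h_3}{t_3}=\rho+\frac{A}{D-1}\,\frac{w_3-t_3}{t_3},
\end{equation}
and it shows that \textsf{C3} holds in every tick.

Now fix such a large $D$. For small $\mu>0$, the values of $t_2,v_2,w_2$ change by $O(\mu)$, uniformly in $\xi\in J$. All the inequalities for the third front are strict. They therefore persist for $t_3$ in a fixed interval $Q$ centred at $t^*$ and for all small $\mu$.

The first tick still gives $w_3=t_2$. From then on, $t_2$ and $t_3$ depend only on the initial $\xi$. The final $t_3$ is $t^*+O(\mu)$, which lies in the interior of $Q$. By Lemma~\ref{lem:tick}, the final passive coordinates also depend only on $\xi$.
\end{proof}

Very large values of $D$ are not needed. Appendix~B verifies the conclusions of Proposition~\ref{prop:limit} for $(\kappa_1,\kappa_2,\kappa_4)=(0.75,9.78,10)$.

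\section{Analysis of the full $4n$-dimensional model of the ring circuit}\label{sec:full}

\subsection{The Poincar\'e map at finite gain}

Fix $\kappa_1,\kappa_2,\kappa_4$ and $Q$ for which the conclusions of Proposition~\ref{prop:limit} hold. Let $\eta$ consist of $t_3$ and the passive coordinates. Define $N=J\times E$, where $E$ is the rectangle
\begin{equation}\label{eq:E}
t_3\in Q,\qquad |M_g|\le\tfrac14\ \text{ for low $z$ gates},\qquad |M_g|\le C\ \text{ for the other passive gates}.
\end{equation}
We choose $C$ larger than the absolute value of every passive coordinate produced in the four limiting ticks. Only units $1,\dots,5$ acquire memory in a limiting burst, and the formulas do not involve $n$. Thus $C$ is independent of $n$.

\begin{prop}\label{prop:full}
There is $G\ge1$ such that, for every $\varepsilon>0$, the following holds for all sufficiently small $\zeta>0$ and all odd $n\ge5$. The rectangle $N$ lies in $\Sigma$, and every solution starting in $N$ is regular and performs four ticks. In rotated coordinates, the resulting map is an $(\varepsilon,G)$-tent that sends $N$ into its interior. Neither $G$ nor the bound on $\zeta$ depends on $n$.
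\end{prop}

\begin{proof}
Consider one tick. Suppose that $(t_2,t_3)$ lies in a small compact neighbourhood of the values that occur at that tick in Proposition~\ref{prop:limit}, and that the passive coordinates satisfy~\eqref{eq:E}. At $\tau=\frac12$, the three fronts have deadlines at least $1$. The low $z$ gates have deadlines at most $\frac14$, and all other deadlines are $O(\zeta)$. By \textsf{M2}, the point lies in $B$.

Repeat the calculation of Lemma~\ref{lem:tick} with the exact rules. There are two changes: the initial memories are $\zeta M_g$, and the rising time of a $z$ gate contains the factor $1/(1-\zeta)$. Fix the order of $T_2$ and the falling time $H_1$ of $u_3$. Each switching time, and each final memory in units $1,\dots,5$, is then a linear form in the twenty numbers $M_g$ of those units. Its coefficients do not depend on $n$, and they differ from the limiting ones by $O(\zeta)$. Every other gate keeps its memory $\zeta M_g$.

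We must check that these times describe a regular solution.
\begin{itemize}
\item For the $x$, $y$ and $u$ gates, the comparisons of deadlines with changes of input in Lemmas~\ref{lem:unit} and~\ref{lem:tick} are strict. By those lemmas and~\eqref{eq:order}, none of these gates switches together with a variable that feeds it. Both facts persist by compactness. The one possible tie between changes of an input is $T_2=H_1$. It occurs in case \textsf{L}, while $x_3$ is strictly low, and the formulas for the two orders agree there.
\item The gates $z_4,z_3,z_2$ are strictly low when their inputs rise. For $z_4$ this holds from the start, and for the others it follows from $T_k<R_{k+1}$. Hence, for $\zeta>0$, each rises strictly after its input, with a delay $O(\zeta)$.
\item After $y_5,y_4,y_3$ fall, the deadlines of $z_5,z_4,z_3$ are $(KD^{k-1}t_k'+O(\zeta))/\zeta$ for $k=1,2,3$, where $t_1'=1$ and $t_2',t_3'$ are the limiting values. These values satisfy \textsf{C1}. The deadlines are therefore later than the end of the tick, at $(K+O(\zeta))/(2\zeta)$. The burst is over by then, since its switching times are bounded.
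\end{itemize}

The exact map for one tick is thus continuous and is given by~\eqref{eq:renorm}, with denominator $K+O(\zeta)$. Each of its branches is within $O(\zeta)$ of the corresponding affine limiting branch in the $C^1$ norm. This estimate is uniform in $n$ because we use the maximum norm. In particular, the image satisfies our assumptions for the next tick, and the estimate carries over to the composition of four ticks.

Define $\ell=(T_2-H_1)/(D\mu)$ in the first tick. Let $\ell_\sigma$ be the same quantity in the third tick, computed along the branch $\sigma\ell\ge0$. By Proposition~\ref{prop:limit}, their limits are $\xi$ and $f_\sigma(\xi)$. The limiting four-tick branches have the form
\[
(\xi,\eta)\longmapsto\left(f_{\sigma'}(f_\sigma(\xi)),\ \chi_{\sigma\sigma'}(\xi)\right),
\]
with $\chi_{\sigma\sigma'}$ affine. Taking $G=1+\max\|\chi_{\sigma\sigma'}'\|$ gives \textsf{T1} and \textsf{T2} for small $\zeta$. Finally, the limiting image of $N$ lies in the interior of $N$, at a distance from the boundary that is bounded below independently of $n$. The exact image therefore lies in the interior as well.
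\end{proof}

\subsection{A proof that the circuit has a chaotic attractor}

Let $\cN$ be the union of the $n$ rotated copies of $N$, each with its own coordinates $(\xi,\eta)$. The copies lie in different boxes, so they are disjoint. Following the flow for four ticks defines a Poincar\'e map $\Phi$ on $\cN$, which sends copy $i$ to copy $i+8$.

In every second tick, an \OR\ gate and a $z$ gate race to switch the same \XOR\ gate. In rotated coordinates they are $u_3$ and $z_2$. The {\em output bit} records which falls first. These bits are the symbols of Section~\ref{sec:tent}, and they can be read from the sequence of boxes.

\begin{thm}\label{thm:main}
For every $\kappa_1\in(1/\sqrt2,1)$ there are $\kappa_2,\kappa_4>\frac12$ with the following property. Given $\lambda\in(\sqrt2,2\kappa_1)$, there is $\kappa_*$ such that, for all $\kappa_3\ge\kappa_*$ and all odd $n\ge5$, the symmetric circuit satisfies:
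\begin{enumerate}
\item[(i)] {\em Trapping.} $\Phi$ is continuous and maps $\cN$ into its interior. The trajectories through $\cN$ approach a compact invariant set $\mathcal A\subset\R^{4n}$ that attracts an open neighbourhood of itself.
\item[(ii)] {\em Positive Lyapunov exponent.} At almost every point of $\cN$, $\|d\Phi^k\|\ge\lambda^{2k}$ for all $k\ge1$.
\item[(iii)] {\em Sensitivity.} $\Phi$ has sensitive dependence on initial conditions at every point of $\cN$. In particular, no stable periodic orbit meets $\cN$.
\item[(iv)] {\em Horseshoe.} There are two disjoint compact subsets of $\cN$ that orbits in $\mathcal A$ visit in any prescribed bi-infinite order. The map $\Phi$ has topological entropy at least $\log2$, and $\mathcal A$ contains infinitely many periodic orbits.
\item[(v)] {\em Entropy of the output.} If the initial point is uniformly distributed in $\cN$, then any given word has probability at most $\lambda^{-2k}$ of forming the first $2k$ output bits.
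\end{enumerate}
For each such $\kappa_3$ and $n$, properties (i)--(v) hold on an open neighbourhood in the space of all $12n$ parameters of~\eqref{eq:4n}. When $\kappa_1=0.75$, one may take $\kappa_2=9.78$ and $\kappa_4=10$.
\end{thm}

\begin{proof}
Choose $\kappa_2$ and $\kappa_4$ by Proposition~\ref{prop:limit}, or by Appendix~B. Let $G$ be as in Proposition~\ref{prop:full}, and let $\varepsilon$ be given by Proposition~\ref{prop:tent} for $\Lambda$, $\lambda$ and $2G$. Choose $\kappa_*$ so that Proposition~\ref{prop:full} applies with $\varepsilon/2$.

The first statement of (i) is then immediate. Let $V$ be the union of the forward trajectories from $\cN$, and let $\varphi_t$ denote the flow. The set $V$ is compact, because it is swept out in one return. Near a regular solution, $\varphi_t$ is a local homeomorphism, so trajectories from the interior of $\cN$ pass through interior points of $V$. Hence $\varphi_t(V)\subset\operatorname{int}V$ for large $t$, and $\mathcal A=\bigcap_{t\ge0}\varphi_t(V)$ has the required properties.

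The restrictions of $\Phi$ to successive copies of $N$ form a periodic sequence of $(\varepsilon,2G)$-tents. Parts (a), (b) and (d) of Proposition~\ref{prop:tent} give (ii), (iii) and (v).

For (iv), use the copies of $J^+\times E$ and of $J^-\times E$. The orbits in part (c) are defined for all negative times, so they lie in $\mathcal A$. They include $2^k$ uniformly separated orbit segments of length $k$, which gives the entropy bound. By uniqueness, periodic sign sequences give periodic points of $\Phi$, and distinct periodic sequences give distinct points. A closed trajectory meets the compact transversal $\cN$ only finitely often, so there are infinitely many closed trajectories.

It remains to vary the parameters. Fix $\kappa_3$ and $n$, and keep $\cN$ and its coordinates fixed in the original variables of~\eqref{eq:4n}. With general decay rates, the rules of Section~\ref{sec:glass} express each switching time through sums, quotients and powers of positive numbers. Each branch of $\Phi$, and each function $\ell$ or $\ell_\sigma$, is therefore smooth jointly in the initial point and the parameters near its compact domain.

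Since $\zeta>0$, all comparisons in the proof of Proposition~\ref{prop:full} are strict, apart from the race that separates the branches. They persist under small changes of parameters. The $n$ restrictions of $\Phi$ need no longer coincide, but each remains an $(\varepsilon,2G)$-tent with image in the interior of $N$. The argument above then applies without change.
\end{proof}

\section{Discussion}\label{sec:discussion}

The ring circuit is chaotic, in an observable and robust sense, for every admissible number of units. The mechanism is contained in Equations~\eqref{eq:fold} and~\eqref{eq:stretch}. As the first front passes, an \OR\ gate goes low for a while. If the second front arrives near the beginning of this interval, the \XOR\ gate responds only to the absolute difference of the two times, and this folds the delay. If it arrives near the end, the \XOR\ gate emits a short extra pulse. The next gate absorbs the pulse but remembers it, and this stretches the delay by $2\kappa_1$. The third front is needed because the number of fronts in an odd ring is odd. Its position is forgotten once in every four ticks.

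For a TRNG, the most relevant statement is (v). Positive topological entropy is compatible with almost every trajectory becoming periodic, whereas (v) bounds the probability of every output word. It gives a min-entropy of at least $\log_2\lambda$ per output bit, and $\lambda$ can be taken as close to $2$ as desired by choosing $\kappa_1$ close to $1$. The same asymptotic rate holds for any initial distribution on $\cN$ with bounded density. Since there are only countably many eventually periodic words, almost no output sequence is eventually periodic. A tick lasts $\log(2K\kappa_3)+o(1)$ units of the original time, so the large gain slows the output only logarithmically.

The result has limits. We have not estimated $\kappa_*$, and the size of the parameter neighbourhood may depend on $\kappa_3$ and $n$. We use the word attractor for an attracting set, and we do not claim that $\mathcal A$ is transitive. It is not a global attractor, since the box in which all normalized gates are low contains a stable steady state. Finally, the proof concerns the noise-free model with step functions, and it does not cover the gains near $1.08$ studied in Ref.~\onlinecite{BEF24}. Rules \textsf{M1} and \textsf{M2} are exact at those gains too, and it would be interesting to know whether the same race accounts for the irregular motion seen there.

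\section*{Appendix A}

We prove Proposition~\ref{prop:tent}. Take $\varepsilon\le0.01$ so small that
\[
\varepsilon G\le\tfrac18,\qquad \Lambda^2-\varepsilon G\ge\lambda^2 .
\]
One more restriction on $\varepsilon$, depending only on $\Lambda$, appears in part (c).

{\em Expansion of curves.} Call a curve in $N$ {\em admissible} if it is the graph of a $G$-Lipschitz function $\eta(\xi)$ over an interval. Its {\em width} is the length of that interval. At almost every point it has a tangent $(1,\eta')$ of norm at most $G$.

By \textsf{T1}, the derivative of $\ell$ along the curve is at least $1-\varepsilon G>0$, so each $N_\sigma$ meets the curve in an interval. On that interval, the derivative of $\sigma\ell_\sigma$ is at least $\Lambda-\varepsilon G>0$. Thus each $N_{\sigma\sigma'}$ meets the curve in an interval, possibly empty, and there are at most three cutting points. On each of these intervals, any $(\varepsilon,G)$-tent satisfies
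\[
\sigma\sigma'\frac{d\Phi^\xi}{d\xi}\ge\Lambda^2-\varepsilon G\ge\lambda^2,\qquad
\left\|\frac{d\Phi^\eta}{d\xi}\right\|\le G+\varepsilon G\le G\lambda^2 .
\]
Each piece is therefore mapped monotonically onto an admissible curve, and differences in $\xi$ are multiplied by at least $\lambda^2$.

{\em Parts (a) and (d).} Start with a segment $J\times\{\eta\}$. By induction, its points with a prescribed word of $2k$ symbols form an interval. The map $\Phi^{(k)}$ stretches this interval by at least $\lambda^{2k}$ onto an admissible curve in $N$, so its length is at most $\lambda^{-2k}|J|$. Integration over $\eta$ gives (d).

Only countably many points of the segment ever land on a cutting point. Near each of the others, every $\Phi^{(k)}$ is a composition of fixed $C^1$ branches, and the inequalities above give $\|d\Phi^{(k)}\|\ge\lambda^{2k}$. The exceptional set in $N$ is a countable union of closed sets, so Fubini's theorem gives (a).

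{\em Part (b).} A zero of $\ell$ has $|\xi|\le0.01$. A zero of $\ell_\sigma$ in $N_\sigma$ has $\sigma\xi\ge(\Lambda-1-\varepsilon)/\Lambda>0.28$. An admissible curve of width at most $\frac14$ is therefore cut at most once. Its image contains an admissible curve that is wider by a factor of at least $\lambda^2/2>1$.

Consequently, some image of any short segment through $P$ in the $\xi$ direction contains a curve of width greater than $\frac14$. One end of that curve is more than $\frac18$ from the corresponding image of $P$.

{\em Part (c).} Choose $a_1$ slightly larger than $(\Lambda-1)/(\Lambda+1)$. On $[-a_1,a_1]$ we have $f<0$ and $f^2(\xi)=(\Lambda-1)^2-\Lambda^2|\xi|$. Hence $f^2(\pm a_1)<-a_1$. Since $\Lambda^2>2$, we can also arrange that $f^2(0)>a_1$. Choose $a_0\in(0,a_1)$ with $f^2(\pm a_0)>a_1$, and put $J^\sigma=\sigma[a_0,a_1]$.

For small $\varepsilon$, the set $J^\sigma\times E$ lies in the single piece $N_{\sigma-}$. For each $\eta$, the function $\Phi_k^\xi(\cdot,\eta)$ then maps $J^\sigma$ monotonically over $[-a_1,a_1]$. Let $\psi_{k,\sigma}(\cdot,\eta)$ be its inverse on that interval. It has Lipschitz constant at most $\frac12$ in its first argument and at most $\varepsilon/2$ in $\eta$.

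The orbits sought are the fixed points of the operator on $\prod_k(J^{\sigma_k}\times E)$ given by
\[
\tilde\xi_k=\psi_{k,\sigma_k}(\xi_{k+1},\eta_k),\qquad
\tilde\eta_k=\Phi_{k-1}^\eta(\xi_{k-1},\eta_{k-1}).
\]
This space is complete in the metric defined by the norm $\sup_k\max\{|\xi_k|,\|\eta_k\|/(4G)\}$. The two components of the operator have Lipschitz constants at most $\frac12+2\varepsilon G\le\frac34$ and $\frac14+\varepsilon$. The operator is a contraction, so it has exactly one fixed point. \qed

\section*{Appendix B}

Let $(\kappa_1,\kappa_2,\kappa_4)=(0.75,9.78,10)$. Then $\Lambda=1.5$, $\alpha=3$, $\beta=19.56$, $A=58.68$ and $D=20$. Equation~\eqref{eq:mu} gives
\[
3.03578<\rho<3.03580,\qquad 0.03418<\delta<0.03419,\qquad 0.00160<\mu<0.00161 .
\]
In particular $0<\mu<\delta$, and Equations~\eqref{eq:fold} and~\eqref{eq:stretch} hold for all $\xi\in J=[-\frac34,\frac34]$. With~\eqref{eq:hk} and~\eqref{eq:tick} they give the following enclosures, all rounded outwards.
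\[
\begin{array}{|c|c|c|c|c|}
\hline
\text{tick} & t_2 & v_2\text{ and }w_2 & h_2 & w_3-t_3'\\ \hline
\text{odd} & [0.9987,1.0013] & [3.0345,3.0358] & [9.319,9.324] & [0.103,0.104]\\
\text{even} & [3.0004,3.0017] & [1.0333,1.0354] & [3.033,3.040] & [0.035,0.036]\\ \hline
\end{array}
\]
Take $Q=[8.9,9.1]$. The third front evolves as follows, with the last column obtained from~\eqref{eq:ratio}.
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
\text{tick} & t_3 & (p,q,r) & \text{case} & w_3 & h_3/t_3\\ \hline
1 & [8.9,9.1] & (t_2,t_3,h_2) & \textsf{F} & [0.998,1.002] & <1\\
2 & [0.894,0.899] & (t_3,t_2,h_2) & \textsf{F} & [0.894,0.899] & \rho\\
3 & [0.858,0.864] & (t_3,t_2,h_2) & \textsf{L} & [9.175,9.190] & [32,34]\\
4 & [9.071,9.087] & (t_2,h_2,t_3) & \textsf{L} & [9.031,9.056] & [3.02,3.03]\\ \hline
\end{array}
\]
Case \textsf{F} holds in the first two rows because $1.5(8.9-1.002)>9.324$ and $1.5(3-0.899)>3.040$. Case \textsf{L} holds in the last two because $q/p<1.2$. In all rows $r/p<11<\beta$ and $t_2<h_2$, which gives \textsf{C2}. Condition \textsf{C1} is clear, and \textsf{C3} holds because $1+A/\Lambda>40$.

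After the fourth tick, $t_3\in[8.995,9.021]$, which lies in the interior of $Q$. The first tick erases the initial value of $t_3$, so all the conclusions of Proposition~\ref{prop:limit} hold. \qed

\begin{thebibliography}{99}

\bibitem{GK73} L.~Glass and S.~A.~Kauffman, ``The logical analysis of continuous, non-linear biochemical control networks,'' J. Theor. Biol. {\bf 39}, 103--129 (1973).

\bibitem{GP78} L.~Glass and J.~S.~Pasternack, ``Stable oscillations in mathematical models of biological control systems,'' J. Math. Biol. {\bf 6}, 207--223 (1978).

\bibitem{E00} R.~Edwards, ``Analysis of continuous-time switching networks,'' Physica D {\bf 146}, 165--199 (2000).

\bibitem{MLG96} T.~Mestl, C.~Lemay and L.~Glass, ``Chaos in high-dimensional neural and gene networks,'' Physica D {\bf 98}, 33--52 (1996).

\bibitem{E19} R.~Edwards, ``Chaos in a continuous-time Boolean network,'' arXiv:1905.03407.

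\bibitem{E01} R.~Edwards, ``Chaos in neural and gene networks with hard switching,'' Differ. Equ. Dyn. Syst. {\bf 9}, 187--220 (2001).

\bibitem{LY06} Q.~Li and X.-S.~Yang, ``Chaotic dynamics in a class of three dimensional Glass networks,'' Chaos {\bf 16}, 033101 (2006).

\bibitem{EFF12} R.~Edwards, E.~Farcot and E.~Foxall, ``Explicit construction of chaotic attractors in Glass networks,'' Chaos Solitons Fractals {\bf 45}, 666--680 (2012).

\bibitem{F06} E.~Farcot, ``Geometric properties of a class of piecewise affine biological network models,'' J. Math. Biol. {\bf 52}, 373--418 (2006).

\bibitem{WE24} B.~W.~Wild and R.~Edwards, ``Entropy bounds for Glass networks,'' arXiv:2406.04435.

\bibitem{F19} E.~Farcot, S.~Best, R.~Edwards, I.~Belgacem, X.~Xu and P.~Gill, ``Chaos in a ring circuit,'' Chaos {\bf 29}, 043103 (2019).

\bibitem{BEF24} I.~Belgacem, R.~Edwards and E.~Farcot, ``Computer-aided analysis of high-dimensional Glass networks: periodicity, chaos, and bifurcations in a ring circuit,'' arXiv:2411.10451.

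\bibitem{CGSZ10} H.~L.~D.~de~S.~Cavalcante, D.~J.~Gauthier, J.~E.~S.~Socolar and R.~Zhang, ``On the origin of chaos in autonomous Boolean networks,'' Phil. Trans. R. Soc. A {\bf 368}, 495--513 (2010).

\bibitem{M80} M.~Misiurewicz, ``Strange attractors for the Lozi mappings,'' Ann. N.Y. Acad. Sci. {\bf 357}, 348--358 (1980).

\bibitem{GS19} P.~A.~Glendinning and D.~J.~W.~Simpson, ``Constructing robust chaos: invariant manifolds and expanding cones,'' arXiv:1906.11969.

\bibitem{GhS24} I.~Ghosh and D.~J.~W.~Simpson, ``Robust chaos in $\R^n$,'' arXiv:2410.22563.

\end{thebibliography}

\end{document}
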